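\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=25mm,right=25mm,top=24mm,bottom=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\def\Q{\mathbb Q}
\def\K{\mathbb K}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\I{\mathbb I}
\def\bI{\I_\bullet}
\def\wI{\I_\circ}
\def\bIi{\I_{\bullet,i}}
\def\fI{\I_{\circ,\tau}^{\mathrm{fin}}}
\def\bw{w_\bullet}
\def\bwi{w_{\bullet,i}}
\def\br{\mathbf r}
\def\U{\mathbf U}
\def\UU{\mathbb U}
\def\tU{\widetilde{\mathbf U}}
\def\tUi{\widetilde{\mathbf U}^{\imath}}
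\def\tbU{\tU_{\bullet}}
\def\tTD{\widetilde T}
\def\tT{\widetilde{\mathscr T}}
\def\tTT{\widetilde{\mathbf T}}
\def\tPsi{\widetilde\Psi}
\def\tk{\widetilde k}
\def\tfX{\widetilde\Upsilon}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cV{\mathcal V}
\def\vs{\varsigma}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[A short construction of ibraid group symmetries]{A short construction of $\mathrm i$braid group symmetries of $\mathrm i$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Zhou recently proved that the relative braid group acts on every universal iquantum group $\tUi$ of symmetrizable Kac--Moody type. We give a short proof of this theorem. Conjugating an element of $\tU^-$ by the quasi $K$-matrix and then setting the generators $K_k$ to zero always produces an element of $\tUi$, and this gives the images of the generators in closed form. Invertibility and the braid relations both follow from the fact that no nonzero element of $\tUi$ is supported in positive degrees. No adjoint modules, rank two analysis or factorization of quasi $K$-matrices are needed. The same construction inverts the Letzter map, and it yields the formula of Lu and Zhou for the action on the horospherical algebra.
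\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A Satake diagram $(\I=\wI\sqcup\bI,\tau)$ determines a coideal subalgebra of a quantum group, called an iquantum group. The construction is due to Letzter \cite{Let02} in finite type and to Kolb \cite{Ko14} in Kac--Moody type. We work with the universal version $\tUi$, which is a subalgebra of the Drinfeld double $\tU$ \cite{LW22a,WZ23}.

Lusztig's braid group symmetries of $\tU$ do not preserve $\tUi$ in general. Kolb and Pellegrini \cite{KP11} predicted that the braid group of the relative Weyl group acts instead. Such actions were obtained from reflection functors for many quasi-split types \cite{LW22b}, and from quasi $K$-matrices for all finite types \cite{WZ23} and for locally quasi-split Kac--Moody types \cite{Z23}. Lu and Zhou \cite{LZ26} settled the general case.

Lu and Zhou also computed these symmetries in the star product model of $\tUi$ developed by Kolb and Yakimov \cite{KY20,KY21,KY26}. Their formula extends results obtained with iHopf algebras in quasi-split type \cite{CLPRW}, and a result of Song and Zhang in finite type \cite{SZ25}.

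This paper gives simpler proofs of both theorems. We state them in the notation of Section~\ref{sec:prelim}. The relative Weyl group $W^\circ$ has simple reflections $\br_i$, $i\in\fI$. The rank one subdiagram $\bIi=\bI\cup\{i,\tau i\}$ has quasi $K$-matrix $\tfX_i$, and $\tT_w$ is a rescaling of Lusztig's symmetry $\tTD_w$.

\begin{introtheorem}[{\cite[Theorem 1]{LZ26}}]\label{thm:A}
Let $i\in\fI$. The algebra $\tUi$ has an automorphism $\tTT'_{i,-1}$, with inverse $\tTT''_{i,+1}=\sigma^\imath\circ\tTT'_{i,-1}\circ\sigma^\imath$, such that for all $b\in\tUi$
\begin{align}
\tTT'_{i,-1}(b)\,\tfX_i&=\tfX_i\,\tT_{\br_i}^{-1}(b),\label{eq:A1}\\
\tTT''_{i,+1}(b)\,\tT_{\br_i}(\tfX_i)^{-1}&=\tT_{\br_i}(\tfX_i)^{-1}\,\tT_{\br_i}(b).\label{eq:A2}
\end{align}
Each of the two families $(\tTT'_{i,-1})_i$ and $(\tTT''_{i,+1})_i$ satisfies the braid relations of $W^\circ$.
\end{introtheorem}

The proof in \cite{LZ26} uses the adjoint action to write $\tT_{\br_i}^{\pm1}(F_j)$ as noncommutative polynomials, transports these identities by an endomorphism $\Xi$ of a bigraded subalgebra, and constructs the two operators separately. For invertibility and the braid relations it appeals to the arguments of \cite{WZ23,Z23}. There the braid relations rest on the factorization of rank two quasi $K$-matrices, which in turn rests on the formula $\tTT_w(B_i)=B_{wi}$; see \cite[\S\S7--9]{WZ23}.

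Our proof uses the quasi $K$-matrix $\tfX$ of the whole diagram, although only $\tfX_i$ occurs in the statement. It gives two facts, each with a proof of a few lines.

\begin{enumerate}
\item \emph{Lifting} (Proposition~\ref{prop:L}). Let $p$ be the operation that puts an element in the order $\tU^-\tU^+\tU^0$ and sets every $K_k$ to zero, keeping the $K_k'$. Then
\[
L(y):=p\bigl(\tfX y\tfX^{-1}\bigr)\in\tUi\qquad\text{for all }y\in\tU^-.
\]
\item \emph{Vanishing} (Corollary~\ref{cor:vanish}). An element of $\tUi$ whose weights all have positive degree is zero.
\end{enumerate}
The first fact settles the existence of $\tTT'_{i,-1}$, through the closed formula
\[
\tTT'_{i,-1}(B_j)=\sigma^\imath L\bigl(\tTD_{\br_i}(F_j)\bigr),\qquad j\notin\bIi.
\]
The second reduces both invertibility and the braid relations to a comparison of lowest terms.

We retain one idea from the existence proof of \cite{LZ26}, namely the map $\Xi$, which is a form of the quantum involution of \cite{Let02,Ko14}. We construct it as a product of four elementary automorphisms, each commuting with $\tT_{\br_i}$, so no bigraded subalgebra is required. The projection $p$ goes back to Letzter, and setting Cartan generators to zero is in the spirit of the Heisenberg doubles of \cite{KY20,KY26}.

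The map $L$ also inverts the Letzter map $\psi:\tUi\to\cA$ on $\tU^-$. Here $\cA=\tU^-\cH_\bullet$ is the horospherical algebra. Set
\[
\cR_{\bullet,i}^{-,r}=\tU^-\cap\tTD_{\bwi}(\tU^-),\qquad
\cR_i=\tU_{\bIi}^-\cap\tTD_{\bw}(\tU_{\bIi}^-).
\]

\begin{introtheorem}[{\cite[Theorems 3 and 4]{LZ26}}]\label{thm:B}
Let $i\in\fI$, $h\in\cH_\bullet$, $u\in\bigl(\tTD_{\bw}^{-1}(\cR_i)\bigr)_{-\mu}$ and $x\in(\cR_{\bullet,i}^{-,r})_{-\nu}$. Then $\tTD_{\br_i}^{-1}(x)\in\tU^-$, and
\[
\psi\,\tTT'_{i,-1}\psi^{-1}(hux)
=\vs_\mu\, q^{(\mu,\mu+\theta\mu+2\nu)/2}\;
\tT_{\br_i}^{-1}(h)\;\tTD_{\br_i}^{-1}(x)\;
\tT_{\bw}^2\bigl(\tau_{\bullet,i}\tau(u)\bigr)\,\cK_{\tau_{\bullet,i}\tau\mu}^{-1}.
\]
In particular, $\psi\,\tTT'_{i,-1}\psi^{-1}$ agrees with $\tTD_{\br_i}^{-1}$ on $\cR_{\bullet,i}^{-,r}$.
\end{introtheorem}

For Theorem~\ref{thm:B} we follow the plan of \cite[\S\S5--6]{LZ26}: control the Cartan support, pass to a lowest component, and apply $\sigma$. The formula for $L$ replaces the tensor quasi $K$-matrix, and one computation covers both of their theorems. Their tensor identity \cite[Theorem 2]{LZ26} is not needed, and we do not revisit it.

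Section~\ref{sec:prelim} fixes notation and lists the known facts used for Theorem~\ref{thm:A}. That theorem is proved in Section~\ref{sec:braid}, and Theorem~\ref{thm:B} in Section~\ref{sec:letzter}.

%%%%%%%%%%%%%%%%%%%%
\section{Quantum groups and iquantum groups}\label{sec:prelim}

This section collects standard material. Our conventions agree with those of \cite{LZ26}.

\subsection{Quantum groups}
Let $\K$ be the algebraic closure of $\Q(q)$. Let $(a_{kl})_{k,l\in\I}$ be a symmetrizable generalized Cartan matrix, with root lattice $\Z\I$, symmetric form $(\alpha_k,\alpha_l)=\epsilon_ka_{kl}$ and Weyl group $W$. Put $q_k=q^{\epsilon_k}$. The algebra $\tU$ is generated by $E_k,F_k$ and commuting invertible elements $K_k,K_k'$, for $k\in\I$. It is graded by weight, with $E_k$ of weight $\alpha_k$ and $F_k$ of weight $-\alpha_k$. The relations are the quantum Serre relations and, for $x$ of weight $\mu$,
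\[
K_kx=q^{(\alpha_k,\mu)}xK_k,\qquad K'_kx=q^{-(\alpha_k,\mu)}xK'_k,\qquad
[E_k,F_l]=\delta_{kl}\frac{K_k-K_k'}{q_k-q_k^{-1}}.
\]
There is a triangular decomposition $\tU\cong\tU^-\otimes\tU^+\otimes\tU^0$, where $\tU^0$ has the basis $K_\lambda K'_\mu$, $\lambda,\mu\in\Z\I$. For $S\subseteq\I$, the generators indexed by $S$ generate a subalgebra $\tU_S$.

The algebra $\tU$ is a Hopf algebra with counit $\varepsilon$. The elements $K_k,K_k'$ are grouplike, and
\begin{equation}\label{eq:Delta}
\Delta(E_k)=E_k\otimes1+K_k\otimes E_k,\qquad \Delta(F_k)=1\otimes F_k+F_k\otimes K_k'.
\end{equation}
The anti-involution $\sigma$ fixes $E_k,F_k$ and exchanges $K_k$ with $K_k'$. The skew derivations of $\tU^-$ are defined by
\begin{equation}\label{eq:skew}
[E_k,y]=\frac{K_k\partial_k^L(y)-\partial_k^R(y)K_k'}{q_k-q_k^{-1}},\qquad y\in\tU^-.
\end{equation}
They satisfy $\sigma\partial_k^R=\partial_k^L\sigma$ and $\partial_k^L\partial_l^R=\partial_l^R\partial_k^L$; see \cite[3.1.6]{Lus93} and \cite[Lemma 10.1]{J96}.

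Infinite sums are taken in the algebra of formal sums of weight vectors whose weights lie in finitely many cones $\lambda+\N\I$. The one exception is \eqref{eq:A2}, where the cones are $\lambda-\N\I$. Maps that permute the weight spaces are applied to such sums termwise.

\subsection{Braid group symmetries on \texorpdfstring{$\tU$}{U}}
Let $\U=\tU/(K_kK_k'-1\mid k\in\I)$, and write $e_k,f_k,t_\mu$ for the images of $E_k,F_k,K_\mu$. Lusztig's automorphisms $T_k=T''_{k,+1}$ of $\U$ lift to automorphisms $\tTD_k=\sigma\tTD_k^{-1}\sigma$ of $\tU$, given for $l\ne k$ by
\begin{gather*}
\tTD_k^{-1}(K_\lambda K'_\mu)=K_{s_k\lambda}K'_{s_k\mu},\qquad
\tTD_k^{-1}(E_k)=-K_k^{-1}F_k,\qquad \tTD_k^{-1}(F_k)=-E_kK_k'^{-1},\\
\tTD_k^{-1}(E_l)=\sum_{r+s=-a_{kl}}(-q_k)^{-r}E_k^{(r)}E_lE_k^{(s)},\qquad
\tTD_k^{-1}(F_l)=\sum_{r+s=-a_{kl}}(-q_k)^{r}F_k^{(s)}F_lF_k^{(r)}.
\end{gather*}
They satisfy the braid relations, so $T_w$ and $\tTD_w$ are defined for $w\in W$. If $w\alpha_k>0$, then $\tTD_w(F_k)\in\tU^-$ and $\tTD_w(E_k)\in\tU^+$. See \cite[Chapters 37--40]{Lus93} and \cite{LW22b}.

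Let $\kappa$ be the automorphism of $\U$ with
\[
\kappa(e_k)=-f_kt_{\alpha_k},\qquad \kappa(f_k)=-t_{-\alpha_k}e_k,\qquad \kappa(t_\mu)=t_{-\mu}.
\]
Its inverse is called $\mathrm{tw}$ in \cite{BK19}, and it commutes with every $T_k$ by \cite[Lemma 7.1]{BK19}. Let $S\subseteq\I$ be of finite type, with longest element $w_S$ and diagram involution $\tau_S=-w_S$. Then
\begin{gather}
T_{w_S}=\kappa\,\tau_S\quad\text{on }\U_S,\label{eq:longest}\\
\tU^-\cap\tTD_{w_S}(\tU^-)=\bigcap_{k\in S}\ker\partial_k^R,\qquad
\tU^-\cap\tTD_{w_S}^{-1}(\tU^-)=\bigcap_{k\in S}\ker\partial_k^L.\label{eq:radical}
\end{gather}
For \eqref{eq:longest} see \cite[Lemma 3.4]{Ko14}. For the first equality in \eqref{eq:radical} see \cite[Lemma 2.4]{KY21} and \cite[Proposition 2.4, Lemma 2.5]{KY26}. The second is its image under $\sigma$.

\subsection{\texorpdfstring{$\mathrm i$}{i}Quantum groups}
Fix an admissible pair $(\I=\wI\sqcup\bI,\tau)$ in the sense of \cite[Definition 2.3]{Ko14}. In particular, $\tau$ is a diagram involution preserving the form, $\bI$ is of finite type, and its longest element $\bw$ acts as $-\tau$ on $\Z\bI$. The isometric involution $\theta=-\bw\tau$ fixes $\Z\bI$ pointwise. It also fixes every $\lambda-\tau\lambda$, since $\bw\lambda-\lambda\in\Z\bI$ is negated by $\bw$ and hence fixed by $\tau$.

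Let $\tU^{\imath0}$ be the span of the $K_\lambda K'_\mu$ with $\mu-\tau\lambda\in\Z\bI$. It contains $\tk_j=K_jK'_{\tau j}$ and $\cK_\lambda=K_\lambda K'_{-\theta\lambda}$. Put $\tbU=\tU_{\bI}$ and $\cH_\bullet=\tbU\tU^{\imath0}$. The universal iquantum group $\tUi$ is generated by $\cH_\bullet$ and the elements
\[
B_j=F_j+G_j,\qquad G_j=\tTD_{\bw}(E_{\tau j})K_j',\qquad j\in\wI.
\]
It is a right coideal, that is, $\Delta(\tUi)\subseteq\tUi\otimes\tU$. We also write $B_k=F_k$ for $k\in\bI$.

The distinguished parameters are $\vs_k=1$ for $k\in\bI$, and
\[
\vs_j=-q^{-(\alpha_j,\alpha_j-\theta\alpha_j)/2},\qquad j\in\wI.
\]
We extend them multiplicatively to $\vs_\lambda$, $\lambda\in\Z\I$, and fix square roots $c_k=c_{\tau k}$ of $\vs_k$, with $c_k=1$ on $\bI$. Let $\tPsi$ be the automorphism of $\tU$ that fixes $F_k$ and multiplies $E_k,K_k,K_k'$ by $c_k$. The rescaled symmetries are $\tT_w=\tPsi^{-1}\tTD_w\tPsi$. Note that $\tT_{\bw}=\tTD_{\bw}$, and that $\tT_w^{\pm1}(y)=\tTD_w^{\pm1}(y)$ whenever $y$ and $\tTD_w^{\pm1}(y)$ both lie in $\tU^-$.

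\subsection{Relative Weyl groups}
Let $\fI$ be a set of representatives of those $\tau$-orbits $\{i,\tau i\}\subseteq\wI$ for which $\bIi$ is of finite type. For $i\in\fI$, write $\bwi$ and $\tau_{\bullet,i}$ for $w_S$ and $\tau_S$ with $S=\bIi$. The involution $\tau_{\bullet,i}$ preserves $\bI$ and commutes with $\tau$. Thus $\br_i=\bwi\bw=\bw\bwi$ is an involution that preserves $\Z\bI$ and commutes with $\tau$ and $\theta$, and
\begin{equation}\label{eq:TrTw}
\tTD_{\bwi}=\tTD_{\br_i}\tTD_{\bw}=\tTD_{\bw}\tTD_{\br_i}.
\end{equation}
The $\br_i$ are Coxeter generators of a group $W^\circ$, and every reduced expression in $W^\circ$ satisfies
\begin{equation}\label{eq:length}
\ell(\br_{i_1}\cdots\br_{i_m})=\ell(\br_{i_1})+\dots+\ell(\br_{i_m}),
\end{equation}
where $\ell$ is the length in $W$. See \cite[\S5]{Lus76}, \cite[\S25.1]{Lus03} and \cite[\S4]{RV21}.

\subsection{Quasi \texorpdfstring{$K$}{K}-matrix}
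The following is \cite[Theorem 3.6]{WZ23}, which holds in Kac--Moody type and builds on \cite{BW18,BK19,AV22}.

\begin{proposition}\label{prop:K}
There is exactly one sum $\tfX=\sum_{\mu\in\N\I}\tfX^\mu$, with $\tfX^\mu\in\tU^+_\mu$ and $\tfX^0=1$, that commutes with $\cH_\bullet$ and satisfies $B_j\tfX=\tfX\sigma(B_j)$ for $j\in\wI$. All its weights satisfy $\theta\mu=-\mu$.
\end{proposition}

Evaluating on generators, one sees that
\begin{equation}\label{eq:sigmai}
\sigma^\imath(b):=\tfX\sigma(b)\tfX^{-1}=\sigma\bigl(\tfX^{-1}b\tfX\bigr)
\end{equation}
is an anti-involution of $\tUi$, which fixes the $B_j$ and agrees with $\sigma$ on $\cH_\bullet$.

For $i\in\fI$, let $\tfX_i$ be the quasi $K$-matrix of the subdiagram $\bIi$. By \cite[Remark 3.10, Proposition 4.6]{WZ23},
\begin{equation}\label{eq:Ki}
\tTD_{\bw}(\tfX_i)=\tfX_i,\qquad\text{and the weights of $\tfX_i$ lie in }\N(\alpha_i-\theta\alpha_i).
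\end{equation}

For $S=\bI$ or $S=\bIi$, put $d_S(\sum m_k\alpha_k)=\sum_{k\notin S}m_k$. We say that a vector of weight $\mu$ has \emph{$S$-degree} $d_S(\mu)$. The reflections $s_k$, $k\in S$, preserve $d_S$, while $d_S\circ\theta=-d_S$. The sums $\tfX^{\pm1}$ have no components of negative degree. Their components of $\bI$-degree $0$ equal $1$. By the uniqueness in Proposition~\ref{prop:K}, their components of $\bIi$-degree $0$ are $\tfX_i^{\pm1}$. In particular, $\tfX_i$ commutes with $\cH_\bullet$.

%%%%%%%%%%%%%%%%%%%%
\section{\texorpdfstring{$\mathrm i$}{i}Braid group symmetries}\label{sec:braid}

In this section we establish the vanishing and lifting properties, and deduce Theorem~\ref{thm:A}.

\subsection{The vanishing property}
Let $\UU=\U\otimes\K[\Z\I]$, and write $z^\lambda$ for the standard basis of the group algebra. These central elements are given weight $0$. By the triangular decomposition, we may regard $\tU$ as a subalgebra of $\UU$ through
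\[
E_k=c_ke_k,\qquad F_k=f_kz^{\alpha_k},\qquad K_k=c_kt_{\alpha_k}z^{\alpha_k},\qquad K'_k=c_kt_{-\alpha_k}z^{\alpha_k}.
\]
The scalars $c_k$ absorb the rescaling, so that $\tT_w$ is the restriction of $T_w\otimes w$. Moreover,
\begin{equation}\label{eq:inUU}
\begin{gathered}
G_j=\vs_jT_{\bw}(e_{\tau j})t_{-\alpha_j}z^{\alpha_j},\qquad
\sigma(G_j)=\vs_jt_{\alpha_j}T_{\bw}^{-1}(e_{\tau j})z^{\alpha_j},\\
\cK_\lambda=\vs_\lambda t_{\lambda+\theta\lambda}z^{\lambda-\theta\lambda}.
\end{gathered}
\end{equation}
Since the form $(\mu,\nu+\theta\nu)$ is symmetric, the rule
\[
\gamma(x)=q^{(\mu,\mu+\theta\mu)/2}\,x\,t_{\mu+\theta\mu},\qquad x\in\U_\mu,
\]
defines an algebra automorphism of $\U$. We define an automorphism of $\UU$ by
\[
\Xi=(\gamma\, T_{\bw}\tau\,\kappa)\otimes\id .
\]
It sends weight $\mu$ to weight $\theta\mu$, so it changes the sign of every degree. The next lemma shows that it has the properties of the map $\Xi$ of \cite[\S3.3]{LZ26}.

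\begin{lemma}\label{lem:Xi}
The map $\Xi$ commutes with $\tT_{\bw}$ and with every $\tT_{\br_i}$. It fixes $\cH_\bullet$ pointwise, and for $j\in\wI$ we have $\Xi(F_j)=G_j$ and $\Xi(\sigma(G_j))=F_j$.
\end{lemma}

\begin{proof}
Let $w=\bw$ or $w=\br_i$. Then $T_w$ commutes with $\kappa$, with $T_{\bw}$ by \eqref{eq:TrTw}, and with $\tau$ and $\gamma$ because $w$ commutes with $\tau$ and $\theta$.

Put $\Omega=T_{\bw}\tau\kappa$ and $\alpha=\alpha_j$. The definitions give
\[
\Omega(f_j)=-q^{-(\alpha,\alpha)}T_{\bw}(e_{\tau j})t_{\theta\alpha},\qquad
\Omega\bigl(t_\alpha T_{\bw}^{-1}(e_{\tau j})\bigr)=-q^{-(\alpha,\theta\alpha)}f_jt_{\alpha+\theta\alpha}.
\]
The map $\gamma$ multiplies both elements on the right by $q^{(\alpha,\alpha+\theta\alpha)/2}t_{-\alpha-\theta\alpha}$. The results are $\vs_jT_{\bw}(e_{\tau j})t_{-\alpha}$ and $\vs_j^{-1}f_j$, as required by \eqref{eq:inUU}.

On $\U_{\bI}$ we have $\Omega=\kappa^2$ by \eqref{eq:longest}. For $k\in\bI$, this sends $e_k$ to $q_k^{-2}e_kt_{-2\alpha_k}$ and $f_k$ to $q_k^{-2}f_kt_{2\alpha_k}$, and $\gamma$ sends these back to $e_k$ and $f_k$. Finally, $\Xi(t_\mu)=t_{\theta\mu}$, so $\Xi$ fixes $\tU^{\imath0}$.
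\end{proof}

Thus $\Xi(\sigma(B_j))=B_j$. Comparing with Proposition~\ref{prop:K} on generators, we obtain
\begin{equation}\label{eq:mirror}
\tfX^{-1}b\,\tfX=\Xi^{-1}(b),\qquad \sigma^\imath(b)=\Xi\sigma(b),\qquad b\in\tUi.
\end{equation}

\begin{corollary}\label{cor:vanish}
Let $S=\bI$ or $S=\bIi$. If all components of $b\in\tUi$ have positive $S$-degree, then $b=0$.
\end{corollary}

\begin{proof}
In the first identity of \eqref{eq:mirror}, the left side is supported in positive degrees and the right side in negative degrees.
\end{proof}

Lemma~\ref{lem:Xi} also recovers the known fact \cite[Theorem 4.2]{BW18} that
\begin{equation}\label{eq:black}
\tT_{\bw}(\tUi)=\tUi.
\end{equation}
Indeed, $\tT_{\bw}^{\pm1}$ preserves $\cH_\bullet$. For $j\in\wI$, write $\tT_{\bw}^{\pm1}(F_j)=\sum aF_ja'$ with $a,a'\in\tbU$. Adding to this identity its image under $\Xi$ gives $\tT_{\bw}^{\pm1}(B_j)=\sum aB_ja'$.

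\subsection{The lifting map}
Put $\cV=\tU^-\tU^+\K[K_k'^{\pm1}\mid k\in\I]$. Let $p$ be the projection of
\[
\tU=\bigoplus_{\lambda\in\Z\I}\cV K_\lambda
\]
onto $\cV$. It preserves weights and commutes with right multiplication by $\tU^+$. The following observation is due to Letzter; compare \cite[Lemma 5.9]{Ko14}.

\begin{lemma}\label{lem:coideal}
Every right coideal of $\tU$ is stable under $p$.
\end{lemma}

\begin{proof}
By \eqref{eq:Delta}, $\Delta(\cV K_\lambda)\subseteq\tU\otimes\cV K_\lambda$. Hence $p=(\id\otimes\varepsilon p)\circ\Delta$.
\end{proof}

By the defining relations, $\cP=\bigoplus_{\lambda\in\N\I}\cV K_\lambda$ is a subalgebra, and the summands with $\lambda\ne0$ form a two-sided ideal $\cI$ of $\cP$. This ideal is killed by $p$. We write $\equiv$ for congruence modulo $\cI$ in each weight.

\begin{proposition}\label{prop:L}
For $y\in\tU^-$, the sum $L(y)=p(\tfX y\tfX^{-1})$ is finite and lies in $\tUi$. More precisely, if $y=P(F_k\mid k\in\I)$ for a noncommutative polynomial $P$, then
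\begin{equation}\label{eq:L}
L(y)=p\bigl(P(B_k\mid k\in\I)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $j\in\wI$, the element $\sigma(G_j)=K_j\tTD_{\bw}^{-1}(E_{\tau j})$ lies in $\cI$. So $\tfX^{-1}B_k\tfX=\sigma(B_k)\equiv F_k$ for all $k\in\I$, and therefore $P(B_k\mid k\in\I)\equiv\tfX y\tfX^{-1}$. This gives \eqref{eq:L}, and Lemma~\ref{lem:coideal} gives $L(y)\in\tUi$.
\end{proof}

In particular $L(F_k)=B_k$. From now on we fix $i\in\fI$ and abbreviate
\[
J=\bIi,\qquad \br=\br_i,\qquad \delta=\tau_{\bullet,i}\tau.
\]
Let $y\in\tU^-_{-\lambda}$. Then $L(y)$ lies in $\U z^\lambda$ and has $J$-degrees $\ge-d_J(\lambda)$. Its component of $J$-degree $-d_J(\lambda)$ is
\[
L_i(y):=p\bigl(\tfX_iy\tfX_i^{-1}\bigr).
\]
By \eqref{eq:skew} and \eqref{eq:radical}, for $x\in\cR_{\bullet,i}^{-,r}$ we have
\begin{equation}\label{eq:commute}
E_kx\equiv xE_k\quad(k\in J),\qquad\text{and hence}\qquad L_i(x)=x.
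\end{equation}

\subsection{The images of the generators}
Consider the algebra homomorphism from $\tU$ to its completion given by
\[
\Phi_i(a)=\tfX_i\,\tT_{\br}^{-1}(a)\,\tfX_i^{-1}.
\]
It preserves the $J$-degree. We show that it sends the generators of $\tUi$ into $\tUi$.

By \eqref{eq:longest}, $\tT_{\br}^{-1}$ acts on $\tbU$ as $\delta$. It also preserves $\tU^{\imath0}$. Hence
\begin{equation}\label{eq:onH}
\Phi_i(h)=\tT_{\br}^{-1}(h)\in\cH_\bullet,\qquad h\in\cH_\bullet.
\end{equation}
The next lemma covers $B_i=L(F_i)$ and $B_{\tau i}=L(F_{\tau i})$. For these two elements it is \cite[Theorem 4.14]{WZ23}.

\begin{lemma}\label{lem:rankone}
For $u\in(\tU_J^-)_{-\mu}$, we have
\[
\Phi_i(L(u))=\vs_\mu\,q^{(\mu,\mu+\theta\mu)/2}\;\tT_{\bw}^2\bigl(\delta L(u)\bigr)\,\cK_{\delta\mu}^{-1}\in\tUi.
\]
\end{lemma}

\begin{proof}
Call the right side $b$. By \eqref{eq:L} and Lemma~\ref{lem:coideal}, $L(u)$ lies in the iquantum group of the subdiagram $J$, whose generators are permuted by $\delta$. So $b\in\tUi$ by \eqref{eq:black}, and $b$ has $J$-degree $0$.

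Write $L(u)=az^\mu$ with $a\in\U_J$. By \eqref{eq:longest} and \eqref{eq:TrTw}, $\kappa T_{\br}^{-1}=\tau_{\bullet,i}T_{\bw}$ on $\U_J$. Also $\br\mu=\theta\delta\mu$. Thus
\[
\Xi\,\tT_{\br}^{-1}(L(u))=\gamma\bigl(T_{\bw}^2\delta(a)\bigr)z^{\theta\delta\mu}.
\]
Every weight of $a$ has the form $-\mu+\beta$ with $\theta\beta=-\beta$. So $\gamma$ acts here as right multiplication by $q^{(\mu,\mu+\theta\mu)/2}t_{-\delta\mu-\theta\delta\mu}$. By \eqref{eq:inUU}, the displayed element is $b$. Now \eqref{eq:mirror} gives $\tT_{\br}^{-1}(L(u))=\tfX^{-1}b\tfX$, and taking components of $J$-degree $0$ replaces $\tfX$ by $\tfX_i$.
\end{proof}

We come to the main case.

\begin{proposition}\label{prop:ranktwo}
For $j\in\I\setminus J$, we have $\Phi_i(B_j)=\sigma^\imath L\bigl(\tTD_{\br}(F_j)\bigr)\in\tUi$.
\end{proposition}

\begin{proof}
The element $x=\tTD_{\br}(F_j)=\tTD_{\bwi}\tTD_{\bw}^{-1}(F_j)$ lies in $\cR_{\bullet,i}^{-,r}$, and $\sigma(x)=\tT_{\br}^{-1}(F_j)$. It is a combination of monomials with one factor $F_j$ and all other factors indexed by $J$. By \eqref{eq:L}, $L(x)$ is supported in $J$-degrees $\pm1$. By \eqref{eq:commute}, $L(x)=x+x'$ with $x'$ of $J$-degree $1$.

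We read off the components of $\sigma^\imath L(x)$ from two different formulas for $\sigma^\imath$. By \eqref{eq:mirror}, it is supported in $J$-degrees $\pm1$, and its component of degree $1$ is
\[
\Xi\sigma(x)=\Xi\,\tT_{\br}^{-1}(F_j)=\tT_{\br}^{-1}(G_j).
\]
By \eqref{eq:sigmai}, its component of degree $-1$ is $\tfX_i\sigma(x)\tfX_i^{-1}=\Phi_i(F_j)$. Therefore
\[
\sigma^\imath L(x)=\Phi_i(F_j)+\tT_{\br}^{-1}(G_j).
\]

It remains to see that $\tT_{\br}^{-1}(G_j)$ commutes with $\tfX_i$, so that it equals $\Phi_i(G_j)$. This is \cite[Lemma 5.1]{WZ23}, and we include a proof. The element $g=e_{\tau j}t_{-\alpha_{\tau j}}$ commutes with the $f_kt_{\alpha_k}$, $k\in J$, which generate $T_{\bwi}(\U_J^+)$. So $T_{\bwi}^{-1}(g)$ commutes with $\tfX_i$. Applying $T_{\bw}^2$ and \eqref{eq:Ki}, we find that $T_{\br}^{-1}T_{\bw}(g)$ does too. Finally, $G_j=\vs_jT_{\bw}(g)t_{-\alpha_j-\theta\alpha_j}z^{\alpha_j}$, and $t_\lambda$ commutes with $\tfX_i$ whenever $\theta\lambda=\lambda$.
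\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
By \eqref{eq:onH}, Lemma~\ref{lem:rankone} and Proposition~\ref{prop:ranktwo}, $\Phi_i$ restricts to an endomorphism $\tTT'_{i,-1}$ of $\tUi$. It satisfies \eqref{eq:A1} by definition.

\medskip
\noindent\emph{Invertibility.} Put $\Sigma=\sigma^\imath\Phi_i$ on $\tUi$. Suppose that $b\in\tUi$ has lowest component $b_0$ for the $J$-degree. By the second formula in \eqref{eq:sigmai}, the lowest component of $\Sigma(b)$ is
\[
\sigma\bigl(\tfX_i^{-1}\Phi_i(b_0)\tfX_i\bigr)=\sigma\tT_{\br}^{-1}(b_0).
\]
Since $\sigma\tT_{\br}^{-1}$ is an involution, $\Sigma^2(b)$ has lowest component $b_0$. Also, $\Sigma=\Xi\sigma\Phi_i$ changes the sign of the $J$-degree, so $\Sigma^2(b)$ and $b$ are supported in the same degrees.

Now let $b$ be an element of $\cH_\bullet$ or one of the $B_j$. It is supported in degree $0$ or in degrees $\pm1$. So $\Sigma^2(b)-b$ is supported in degree $1$, and it vanishes by Corollary~\ref{cor:vanish}. Hence $\Sigma^2=\id$, and $\tTT'_{i,-1}=\sigma^\imath\Sigma$ is an automorphism with inverse $\tTT''_{i,+1}:=\sigma^\imath\tTT'_{i,-1}\sigma^\imath$. To obtain \eqref{eq:A2}, replace $b$ by $\tTT''_{i,+1}(b)$ in \eqref{eq:A1} and apply $\tT_{\br}$.

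\medskip
\noindent\emph{Braid relations.} Let $w=\br_{i_1}\cdots\br_{i_m}$ be a reduced expression in $W^\circ$. As in \cite{DK19}, form the product
\[
Y=Y_1\cdots Y_m,\qquad Y_s=\tT_{\br_{i_1}}^{-1}\cdots\tT_{\br_{i_{s-1}}}^{-1}(\tfX_{i_s}).
\]
By \eqref{eq:Ki}, the weights of $Y_s$ lie in $\N(\beta-\theta\beta)$, where $\beta=\br_{i_1}\cdots\br_{i_{s-1}}(\alpha_{i_s})$. The root $\beta$ is not in $\Z\bI$, and it is positive by \eqref{eq:length}, since $\br_{i_s}\alpha_{i_s}<0$. The same two properties then hold for $-\theta\beta=\bw\tau\beta$. So $Y$ is defined in the completion, and $Y-1$ has $\bI$-degrees $\ge2$. Induction on $m$ using \eqref{eq:A1}, together with \eqref{eq:length}, gives
\[
\tTT'_{i_1,-1}\cdots\tTT'_{i_m,-1}(b)=Y\,\tT_{w^{-1}}^{-1}(b)\,Y^{-1},\qquad b\in\tUi.
\]

Call this automorphism $A$, and let $A'$ and $Y'$ come from a second reduced expression of $w$. Then $A'A^{-1}$ is conjugation by $Z=Y'Y^{-1}$, and $Z^{\pm1}-1$ has $\bI$-degrees $\ge2$. Each generator $b$ of $\tUi$ has $\bI$-degrees $\ge-1$. Therefore
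\[
A'A^{-1}(b)-b=ZbZ^{-1}-b
\]
is an element of $\tUi$ with $\bI$-degrees $\ge1$. It is zero by Corollary~\ref{cor:vanish}, so $A'=A$. Thus the $\tTT'_{i,-1}$ satisfy the braid relations, and so do their inverses. \qed

\begin{remark}
The polynomial identities of \cite[Conjecture 5.13]{WZ23}, through which \cite{LZ26} reaches Theorem~\ref{thm:A}, now follow as a consequence. Let $C$ be the algebra generated by $\tbU$ and the $B_k,\tk_k$, $k\in\wI$, without inverting the $\tk_k$. It is stable under $\sigma^\imath$. It is a right coideal, because $\Delta(B_k)-B_k\otimes K_k'\in(\cH_\bullet\cap\cP)\otimes\tU$; cf.\ \cite[Proposition 5.2]{Ko14}. By \eqref{eq:L}, Lemma~\ref{lem:coideal} and Proposition~\ref{prop:ranktwo}, $\Phi_i(B_j)\in C\cap\U z^{\br\alpha_j}$ for $j\notin J$. Since $\br\alpha_j\in\alpha_j+\Z J$, we can write
\[
\Phi_i(B_j)=R(B_i,B_{\tau i},\cK_i,\cK_{\tau i},B_j),
\]
where $R$ is a noncommutative polynomial over $\tbU$ that is linear in its last variable. The components of $J$-degree $-1$ and $1$ give
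\[
\tT_{\br}^{-1}(F_j)=R\bigl(\sigma(B_i),\sigma(B_{\tau i}),\cK_i,\cK_{\tau i},F_j\bigr),\qquad
\tT_{\br}^{-1}(G_j)=R(B_i,B_{\tau i},\cK_i,\cK_{\tau i},G_j).
\]
\end{remark}

%%%%%%%%%%%%%%%%%%%%
\section{\texorpdfstring{$\mathrm i$}{i}Braid group symmetries on the horospherical algebra}\label{sec:letzter}

In this section we identify $L$ with the inverse of the Letzter map and prove Theorem~\ref{thm:B}. We keep the notation $J,\br,\delta,\Phi_i$.

\subsection{Letzter map}
In the decomposition
\[
\tU=\bigoplus_{\beta,\lambda,\mu}\tU^-\tU^+_\beta K_\lambda K'_\mu,
\]
the algebra $\cA=\tU^-\cH_\bullet$ is the sum of the terms with $\beta\in\N\bI$ and $K_\lambda K'_\mu\in\tU^{\imath0}$. Let $\pi:\tU\to\cA$ be the projection along the other terms. The Letzter map is $\psi=\pi|_{\tUi}$.

This agrees with the definition in \cite{KY21} and \cite[\S2.4]{LZ26}. There $\psi$ is obtained by projecting $\cA\otimes\K[K_j^{-1}\mid j\in\wI]\otimes\cR_\bullet^{+,r}$ onto its first factor, where $\cR_\bullet^{+,r}\subseteq\tU^+\tU^0$ is spanned by $1$ and elements of positive $\bI$-degree. That projection is a restriction of $\pi$.

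By \cite[Lemmas 2.10 and 2.11]{KY21}, $\psi:\tUi\to\cA$ is an isomorphism of $\cH_\bullet$-bimodules that commutes with $\tTD_{\bw}$.

For $S=\bI$ or $S=J$, put $\cV_S=\bigoplus_{\lambda\in\Z S}\cV K_\lambda$.

\begin{lemma}\label{lem:homog}
If $a\in\cV_S\cap\U z^\lambda$, then $\pi(a)$ is homogeneous of $S$-degree $-d_S(\lambda)$.
\end{lemma}

\begin{proof}
Since $\tU^{\imath0}\cap\cV_S\subseteq\tU_S$, we have $\pi(a)\in\tU^-\tU_S\cap\U z^\lambda$. For each generator of the algebra $\tU^-\tU_S$, the weight and the exponent of $z$ add up to an element of $\Z S$.
\end{proof}

The second identity below is the universal form of \cite[Corollary 4.7]{KY26}.

\begin{proposition}\label{prop:psi}
We have $\psi^{-1}(y)=L(y)$ for $y\in\tU^-$, and $\psi\sigma^\imath=\sigma\psi$.
\end{proposition}

\begin{proof}
Let $y\in\tU^-_{-\lambda}$. By \eqref{eq:Delta}, $\sigma(\cV)=\tU^+\tU^-\K[K_k^{\pm1}\mid k\in\I]$ is a right coideal. By Lemma~\ref{lem:coideal}, it contains all weight components of
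\[
\tfX^{-1}L(y)\tfX=\tfX^{-1}p(\tfX y).
\]
So \eqref{eq:sigmai} shows that $\sigma^\imath L(y)$, like $L(y)$, lies in $\cV\cap\U z^\lambda$. The components of $L(y)$ and $\sigma^\imath L(y)$ in $\bI$-degree $-d_{\bI}(\lambda)$ are $y$ and $\sigma(y)$. Lemma~\ref{lem:homog} with $S=\bI$ gives $\psi L(y)=y$ and $\psi\sigma^\imath L(y)=\sigma(y)$. The identity $\psi\sigma^\imath=\sigma\psi$ extends to $\tUi=L(\tU^-)\cH_\bullet$ by the bimodule property.
\end{proof}

\subsection{The product formula}
Put $\varrho=\sigma\tT_{\bwi}^{-1}$. This anti-automorphism maps $\cR_{\bullet,i}^{-,r}$ into $\tU^-$. By \eqref{eq:longest}, it maps $\tU_J^\pm$ into $\tU_J^\mp\tU^0$.

\begin{lemma}\label{lem:transport}
For $y\in\tU^-$, we have $\psi\Phi_iL(y)=\tTD_{\bw}\,\sigma\,\pi\,\varrho\bigl(L_i(y)\bigr)$.
\end{lemma}

\begin{proof}
Let $y$ have weight $-\lambda$, and put $n=d_J(\lambda)$. By \eqref{eq:Ki} and \eqref{eq:black},
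\[
b:=\tTD_{\bw}^{-1}\Phi_iL(y)=\tfX_i\,\tT_{\bwi}^{-1}(L(y))\,\tfX_i^{-1}\in\tUi.
\]
We have $\cV_J=(\tU^-\tU_J)(\tU_J\tU^+)\K[K_k'^{\pm1}\mid k\in\I]$, and each of the three factors is a subalgebra stable under $\tT_k^{-1}$ for $k\in J$. Moreover, $\cV_J$ is a $\tU_J$-bimodule. Hence $b\in\cV_J\cap\U z^{\bwi\lambda}$.

By Lemma~\ref{lem:homog} and Proposition~\ref{prop:psi}, $\sigma\psi(b)=\pi\sigma^\imath(b)$ is homogeneous of $J$-degree $-n$. By \eqref{eq:sigmai}, the component of $\sigma^\imath(b)=\sigma(\tfX^{-1}b\tfX)$ in this degree is $\varrho(L_i(y))$. So $\sigma\psi(b)=\pi\varrho(L_i(y))$, and it remains to apply $\tTD_{\bw}\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\cN=\tU^-\cap\tTD_{\bw}^{-1}(\tU^-)$. It contains $u$, and $\cN\cap\tbU^-=\K$ by a comparison of weights. By \eqref{eq:radical}, $\cN$ is stable under every $\partial_k^R$ and contains $\tTD_{\bwi}^{-1}(x)$. The latter fact gives $\tTD_{\br}^{-1}(x)\in\tU^-$.

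By \eqref{eq:L}, $L(u)$ has $J$-degree $0$, so $L(u)=p(\tfX_iu\tfX_i^{-1})$. Move the factors $E_k$ of $\tfX_i$ past $u$ using \eqref{eq:skew}. Modulo $\cI$, only the terms with $\partial_k^R$ occur. Hence
\[
L(u)=K'_\mu a+\sum_s y_sK'_{\lambda_s}a_s,
\]
where $a,a_s\in\tU_J^+$ and each $y_s\in\cN\cap\tU_J^-$ has nonzero weight, necessarily outside $\Z\bI$. By \eqref{eq:commute}, $\tfX_iux\tfX_i^{-1}\equiv L(u)x$, and so
\[
L_i(ux)=q^{(\mu,\nu)}xK'_\mu a+\sum_s y_sK'_{\lambda_s}x\,a_s.
\]

Apply $\pi\varrho$. Each term of the sum now ends in a factor $\varrho(y_s)\in\tU^+_\beta\tU^0$ with $\beta\notin\N\bI$, so $\pi$ kills it. Since $\varrho(K'_\mu a)\in\tU^-\tU^0$ and $\varrho(x)\in\tU^-$, we are left with
\[
\pi\varrho\bigl(L_i(ux)\bigr)=q^{(\mu,\nu)}\,\pi\varrho(K'_\mu a)\;\varrho(x).
\]
Comparing with the case $x=1$ and using Lemma~\ref{lem:transport}, we obtain
\begin{equation}\label{eq:product}
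\psi\Phi_iL(ux)=q^{(\mu,\nu)}\,\tTD_{\br}^{-1}(x)\;\psi\Phi_iL(u).
\end{equation}

The map $\pi$ commutes with $\delta$ on $\tU_J$, and $\psi$ is a bimodule map commuting with $\tTD_{\bw}$. So Lemma~\ref{lem:rankone} and Proposition~\ref{prop:psi} give
\begin{equation}\label{eq:local}
\psi\Phi_iL(u)=\vs_\mu\,q^{(\mu,\mu+\theta\mu)/2}\;\tT_{\bw}^2(\delta u)\,\cK_{\delta\mu}^{-1}.
\end{equation}
Finally, $\psi^{-1}(hux)=hL(ux)$. The theorem follows from \eqref{eq:onH}, \eqref{eq:product} and \eqref{eq:local}.
\end{proof}

\end{document}
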